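\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{maintheorem}{Theorem}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}

\title[Fermat's method and del Pezzo surfaces]
{Fermat's method and unirationality of del Pezzo surfaces of degree $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Gao's theorem that, in characteristic
different from $2$, a rational generalized Eckardt point makes a del Pezzo
surface of degree $2$ unirational. The proof completes the square in a quartic
twice: once to find the equation of the surface, and once to write down a
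dominant map from the plane. It uses no earlier unirationality result, and the
ground field may be finite.
\end{abstract}
\maketitle

\section*{Introduction}

Let $k$ be a field with $\operatorname{char}k\neq2$, and let $S$ be a
\textit{del Pezzo surface of degree $2$} over $k$, that is, a smooth projective
geometrically integral surface with $-K_S$ ample and $K_S^2=2$. We call $S$
\textit{unirational} over $k$ if some affine space dominates it by a rational
map defined over $k$. A \textit{generalized Eckardt point} of $S$ is a point
through which four $(-1)$-curves of $S_{\bar k}$ pass.

Manin \cite[Theorem~29.4]{Man86} obtained unirationality from a sufficiently
general $k$-point. Salgado, Testa, and V\'arilly-Alvarado
\cite[Corollary~3.3]{STVA14} showed that his construction works for every
$k$-point that is neither a ramification point of the anticanonical map nor a
generalized Eckardt point. Shramov \cite{Shr26} has treated most ramification
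points. For generalized Eckardt points, Gao \cite[Theorem~1]{Gao26} proved the
following theorem for infinite $k$. For finite $k$ it is a special case of
\cite[Theorem~1.1]{FvL16}.

\begin{maintheorem}\label{theo:main}
Over any field $k$ with $\operatorname{char}k\neq2$, every del Pezzo surface of
degree $2$ with a generalized Eckardt point defined over $k$ is unirational
over $k$.
\end{maintheorem}

Gao's theorem is quoted in \cite{Shr26} and applied in \cite{GM26}, and his
proof is the only one we know of. It passes to a del Pezzo surface of degree $1$
with four nodes, finds a quasi-\'etale double cover by studying root
sublattices of $E_8$, descends the cover to $k$, twists it, and applies
\cite[Corollary~3.3]{STVA14} to the twist.

We prove Theorem~\ref{theo:main} by writing down a parametrization. The surface
has an equation
\[
uz^2=u^2+q(x,y)\,u+b(x,y),\qquad \deg q=2,\quad \deg b=4.
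\]
After the substitution
\[
y=tx+1,\qquad u=b(1,t)\,s^2,
\]
this says that $(sz)^2$ equals a \emph{monic} quartic in $x$. Such a quartic is
a square plus a linear remainder, and we choose $x$ so that the remainder
vanishes. This gives a point of $S$ over $k(t,s)$. As $s\to\infty$, it
approaches the generalized Eckardt point with slope $t$, so it cannot stay on a
fixed curve. The only geometric input is the standard description of $S$ as a
double plane.

This way of making a quartic a square is Fermat's; see
\cite[Chapter~XXII]{Dic20}. The equation of $S$ is also known, in equivalent
forms; see \cite[Example~2.4]{STVA14} and
\cite[proof of Corollary~3]{Gao26}. Writing $u$ as a constant times a square
amounts to passing to a twist of Gao's cover, and our formulas were found by
making Manin's curves on that cover explicit. What we add is to let the twist
vary with $t$. Then one application of Fermat's method gives a dominant map,
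and neither the geometry of the cover nor Manin's theorem is needed.

We derive the equation in Section~\ref{sec:1} and prove
Theorem~\ref{theo:main} in Section~\ref{sec:2}. Section~\ref{sec:3}, which the
proof does not use, contains a comparison with Gao's construction and an
example.

\section{Generalized Eckardt points}\label{sec:1}

\begin{lemm}\label{lemm:square}
Over a commutative ring in which $2$ is invertible, a monic quartic can be
written in exactly one way as
\[
X^4+a_1X^3+a_2X^2+a_3X+a_4=(X^2+\alpha X+\beta)^2+AX+B,
\]
namely with
\[
\alpha=\frac{a_1}{2},\qquad \beta=\frac{a_2-\alpha^2}{2},\qquad
A=a_3-2\alpha\beta,\qquad B=a_4-\beta^2.
\]
\end{lemm}

\begin{proof}
Compare the coefficients of $X^3$, $X^2$, $X$ and $1$ in turn.
\end{proof}

We recall the double plane model
(\cite[Theorem~III.3.5]{Kol96}, \cite[Section~2]{STVA14}). A del Pezzo surface
$S$ of degree $2$ over $k$ is given in $\bP(1,1,1,2)$ by $w^2=F(x,y,z)$, where
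$F=0$ is a smooth plane quartic over $k$, and the projection
$\pi:S\to\bP^2$ is the anticanonical map. A $(-1)$-curve $C\subset S_{\bar k}$
has $-K_S\cdot C=1$, so $\pi$ maps it birationally onto a line $\ell$. Hence
$F|_\ell$ is a square, and $C$ is one of the two curves
$w=\pm\sqrt{F|_\ell}$ above $\ell$.

\begin{lemm}\label{lemm:equation}
If $S$ has a generalized Eckardt point $p\in S(k)$, then $S$ is isomorphic over
$k$ to a surface
\begin{equation}\label{eq:S}
uz^2=u^2+q(x,y)\,u+b(x,y)
\end{equation}
in $\bP(1,1,1,2)$. Here $u$ has weight $2$, $q\in k[x,y]$ is a quadratic form,
possibly zero, and $b\in k[x,y]$ is a nonzero quartic form with four distinct
zeros in $\bP^1(\bar k)$.
\end{lemm}

\begin{proof}
Choose coordinates with $\pi(p)=(0:0:1)$. If $F$ vanished at $\pi(p)$, then any
line through $\pi(p)$ on which $F$ is a square would be the tangent to $F=0$ at
that point, and $p$ would lie on at most two $(-1)$-curves. So $w(p)\ne0$.
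After rescaling $w$ we have $p=(0:0:1:1)$, and $F$ is monic of degree $4$ in
$z$. Lemma~\ref{lemm:square} gives
\[
F=(z^2+\alpha z+\beta)^2+Az+B
\]
with forms $\alpha,\beta,A,B\in k[x,y]$ of degrees $1,2,3,4$.

Since $w(p)\neq0$, the two curves $w=\pm\sqrt{F|_\ell}$ cannot both contain
$p$. The four $(-1)$-curves through $p$ therefore lie above four distinct lines
through $\pi(p)$. Thus there are four distinct points
$(x_i:y_i)\in\bP^1(\bar k)$ for which $F(x_i,y_i,z)$ is the square of a monic
polynomial in $z$. By the uniqueness in Lemma~\ref{lemm:square}, both $A$ and
$B$ vanish at these points. As $A$ is a cubic form, $A=0$. As $F$ is not a
square, $B\neq0$.

Replacing $z$ by $z-\alpha/2$ gives $w^2=(z^2-q)^2-4b$, with
$q=\alpha^2/4-\beta$ and $b=-B/4$. The substitution $w=z^2-q-2u$ turns this
into \eqref{eq:S}.
\end{proof}

\section{Unirationality}\label{sec:2}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
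Take $S$ in the form \eqref{eq:S}, and let $t,s$ be independent variables.
Write
\[
b(X,tX+1)=b_0X^4+b_1X^3+b_2X^2+b_3X+b_4,\qquad
q(X,tX+1)=q_0X^2+q_1X+q_2,
\]
with $b_i,q_i\in k[t]$. From $b(X,tX+1)=X^4\,b(1,t+1/X)$ we get $b_0=b(1,t)$
and $b_1=db_0/dt$. Since $b$ has four distinct zeros, $b_0$ has a simple root
$\tau\in\bar k$.

\smallskip
\noindent\textit{The map.}
Put $u=b_0s^2$. Then
\begin{align*}
f(X)&:=\frac{u^2+q(X,tX+1)\,u+b(X,tX+1)}{b_0}\\
&\phantom{:}=X^4+\frac{b_1}{b_0}X^3
+\Bigl(\frac{b_2}{b_0}+q_0s^2\Bigr)X^2
+\Bigl(\frac{b_3}{b_0}+q_1s^2\Bigr)X
+\Bigl(\frac{b_4}{b_0}+q_2s^2+b_0s^4\Bigr)
\end{align*}
is a monic quartic over $k(t)[s]$. By Lemma~\ref{lemm:square},
$f(X)=(X^2+\alpha X+\beta)^2+AX+B$, where
\begin{align*}
\alpha&=\frac{b_1}{2b_0},
& A&=(q_1-\alpha q_0)s^2+\alpha^3+\frac{b_3-\alpha b_2}{b_0},\\
\beta&=\frac12\Bigl(q_0s^2+\frac{b_2}{b_0}-\alpha^2\Bigr),
& B&=b_0s^4+q_2s^2+\frac{b_4}{b_0}-\beta^2.
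\end{align*}
At $t=\tau$ the function $\alpha$ has a simple pole. So $\alpha^3$ has a triple
pole there, while $(b_3-\alpha b_2)/b_0$ has at most a double pole. Hence
$A\neq0$, and we can define elements of $k(t,s)$ by
\begin{equation}\label{eq:map}
x=-\frac BA,\qquad y=tx+1,\qquad z=\frac{x^2+\alpha x+\beta}{s},\qquad
u=b_0s^2.
\end{equation}
As $Ax+B=0$, they satisfy
\[
u^2+q(x,y)\,u+b(x,y)=b_0f(x)=b_0(sz)^2=uz^2.
\]
Also $x$ and $y$ are not both zero. So $\varphi=(x:y:z:u)$ is a rational map
$\bA^2\dashrightarrow S$ defined over $k$.

\smallskip
\noindent\textit{Dominance.}
For a nonzero element of $k(t,s)$, let $\deg$ denote the degree in $s$ of the
numerator minus that of the denominator. The coefficient of $s^4$ in $B$ is
$b_0-q_0^2/4$. It is nonzero, because $b_0$ has a simple root and so is not a
square. Thus $\deg B=4$. Since $A$ and $\beta$ are at most quadratic in $s$,
and $\alpha$ does not involve $s$, we get
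\[
\deg x\geq2,\qquad \deg z=2\deg x-1>\deg x.
\]
Therefore the nonzero functions $y/x=t+1/x$ and $x/z$ are regular at
$s=\infty$, where they take the values $t$ and $0$.

Suppose that $G(y/x,\,x/z)=0$ for some nonzero $G\in k[U,V]$. After dividing
$G$ by a power of $V$, we may assume that $G(U,0)\neq0$. Evaluation at
$s=\infty$ gives $G(t,0)=0$, which is impossible because $t$ is transcendental
over $k$. So $y/x$ and $x/z$ are algebraically independent over $k$. They are
pullbacks under $\varphi$ of rational functions on the integral surface $S$,
and hence $\varphi$ is dominant.
\end{proof}

\begin{rema}
This section uses only that \eqref{eq:S} is integral and that $b(1,t)$ has a
simple root. It therefore applies unchanged to the singular surfaces with
squarefree $b$ that occur in the proof of \cite[Corollary~3]{Gao26}.
\end{rema}

\section{Further remarks}\label{sec:3}

\subsection{The quasi-\'etale cover}
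For $d\in k^\times$, the surface
\[
T_d:\quad v^2=d\sigma^4+q(x,y)\,\sigma^2+b(x,y)/d
\]
has a rational map of degree $2$ to $S$, given by $u=d\sigma^2$ and
$z=v/\sigma$. These surfaces are the twists of Gao's cover; compare the
equations over $\bC$ in \cite[proof of Proposition~3.1]{Gao26}. For general
fixed $t$ and $d=b(1,t)$, the curve $s\mapsto\varphi(t,s)$ is the image of
Manin's curve on $T_d$, that is, the member of $|{-2K_{T_d}}|$ with a triple
point at $(x:y:\sigma:v)=(1:t:0:1)$.

Gao fixes one suitable $d$, which is where he needs $k$ to be infinite. He then
obtains the unirationality of $T_d$ from \cite{STVA14}, where Manin's
construction is carried out twice in succession. The map $\varphi$ instead
takes one curve from each member of a family of twists. It does not lift to any
single $T_d$, because $b_0/d$ is not a square in $k(t,s)$.

\subsection{Diagonal surfaces}
Let $q=0$ and $b=cx^4+y^4$ with $c\in k^\times$, so that $S$ is the surface
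$w^2=z^4-4cx^4-4y^4$. Then $b_0=t^4+c$, and \eqref{eq:map} reads
\[
x=\frac{b_0^5s^4+c(c^2-6ct^4-3t^8)}{4ct(t^8-c^2)},\qquad
z=\frac1s\Bigl(x^2+\frac{2t^3}{b_0}\,x+\frac{t^2(t^4+3c)}{b_0^2}\Bigr),
\]
with $y=tx+1$ and $u=b_0s^2$. For $c=-2$ and $(t,s)=(1,2)$ we find
$(x,y,z,u)=(-\frac74,-\frac34,\frac{25}{32},-4)$, and both sides of
\eqref{eq:S} equal $-\frac{625}{256}$.

\end{document}
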